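\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,url}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\CKP}{\textsc{CKP}}
\newcommand{\MCKP}{\textsc{MultiCKP}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Truthful Allocation of Electric Power\\ in Alternating Current Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
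The complex-demand knapsack problem models an auction for alternating current (AC) power: demands are complex numbers of magnitude at most $C$ and argument in $[0,\phi]$, and the served demands must have a sum of magnitude at most $C$. Chau, Elbassioni and Khonji gave a truthful PTAS for multi-minded users when $\phi\le\frac\pi2-\delta$. On $N$ bids it takes time $N^{O(\cot^2(\delta/2)/\epsilon^2)}$, and they asked whether $\delta$ can be removed. We remove it and determine the best approximation ratio for every $\phi\in[0,\pi]$. For $\phi\le\frac\pi2$ and every integer $h\ge1$, we give a deterministic truthful $\frac{2h}{2h+1}$-approximation that runs in time $\widetilde O(N^h)$, including all payments. This is a truthful PTAS with exponent $\lceil\frac1{2\epsilon}-\frac12\rceil$. No algorithm with this ratio, truthful or not, has a smaller exponent unless $2h$-SUM can be solved polynomially faster than by meet in the middle. For $\frac\pi2<\phi\le\pi$ and inelastic demands, we give a polynomial-time truthful $\frac12$-approximation that never violates the capacity, and we show that any better ratio is NP-hard.
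\end{abstract}

\section{Introduction}

In most auctions with limited supply, a set of bids can be served if the requested quantities add up to at most the supply. Power in an AC system behaves differently. A load draws active and reactive power, which form the two components of a complex number. A line or a generator limits the apparent power, which is the magnitude of the sum of these numbers. Selecting the most valuable loads under this limit is the \emph{complex-demand knapsack problem} (\CKP) of Yu and Chau~\cite{YC13}. In its \emph{multi-minded} version (\MCKP), each user bids on several alternative loads. As the users report their own demands and values, the selection should be part of a truthful mechanism.

The difficulty of the problem depends on the largest phase angle $\phi$ of a demand. The main theorem of Chau, Elbassioni and Khonji~\cite{CEK16} is a truthful PTAS for $\phi\le\frac\pi2-\delta$. The exponent of its running time is $O(\cot^2\frac\delta2/\epsilon^2)$, and the case $\delta=0$ was left open. For $\phi>\frac\pi2$, reactive components can cancel, and the mechanism given in~\cite{CEK16} exceeds the capacity by a factor $1+\epsilon$.

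In this paper we give truthful mechanisms that respect the capacity exactly, for all $\phi\in[0,\pi]$. The best achievable ratio drops from $1-\epsilon$ to exactly $\frac12$ as soon as $\phi$ exceeds $\frac\pi2$.

\subsection{Contribution}

Let $N$ be the total number of bids. The notation $\widetilde O$ hides factors that are polynomial in $\log N$, in the bit length of an input number, and in $h$ or $1/\epsilon$. Our results are listed in Table~\ref{tab}.

\begin{enumerate}
\item For $\phi\le\frac\pi2$ there is a truthful $\frac{2h}{2h+1}$-approximation with running time $\widetilde O(N^h)$ (Theorem~\ref{thm:ptas}). For example, ratio $\frac23$ takes near-linear time and ratio $\frac45$ takes near-quadratic time. This answers the question of~\cite{CEK16}. The exponent, about $\frac1{2\epsilon}$, also improves on the $\frac3\epsilon$ of the non-truthful scheme of Elbassioni and Nguyen~\cite{EN14}.

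\item Any ratio above $\frac{k-1}k$ is as hard as $k$-SUM (Theorem~\ref{thm:hard}(i)). Under the $k$-SUM hypothesis for even $k$, our exponent is therefore optimal whenever $2h<\frac1\epsilon\le 2h+1$ for an integer $h$. It is within $1$ of optimal for all other $\epsilon$.

\item For $\frac\pi2<\phi\le\pi$ there is a truthful $\frac12$-approximation (Theorem~\ref{thm:half}), and no better ratio is possible unless P$=$NP (Theorem~\ref{thm:hard}(ii)). Here it matters that demands are inelastic and that each has magnitude at most $C$; see Section~\ref{sec:model}.
\end{enumerate}

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
 & $0<\phi\le\frac\pi2$ & $\frac\pi2<\phi\le\pi$\\
\midrule
Mechanisms of \cite{CEK16} & PTAS for $\phi\le\frac\pi2-\delta$, & for $\phi\le\pi-\delta$,\\
 & time $N^{O(\cot^2(\delta/2)/\epsilon^2)}$ & with capacity violation\\
\midrule
New mechanisms & ratio $\frac{2h}{2h+1}$ in time $\widetilde O(N^h)$ (Sec.~\ref{sec:ptas}) & ratio $\frac12$, no violation (Sec.~\ref{sec:half})\\
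\midrule
Hardness (Sec.~\ref{sec:hard}) & ratio $>\frac{2h-1}{2h}$ solves $2h$-SUM & ratio $>\frac12$ is NP-hard\\
\bottomrule
\end{tabular}
\caption{Truthful mechanisms and lower bounds for \MCKP$[0,\phi]$.}\label{tab}
\end{table}

\section{Related Work}

For linear constraints, Dobzinski and Nisan~\cite{DN10} gave a truthful PTAS for multi-minded multi-unit auctions, and Krysta, Telelis and Ventre~\cite{KTV13} extended it to a constant number of goods. These mechanisms are maximal-in-range~\cite{NR07}: a few users receive arbitrary quantities, and the others receive rounded ones. Both of our ranges follow this pattern.

Woeginger~\cite{W00} and Yu and Chau~\cite{YC13} showed that \CKP\ has no FPTAS unless P$=$NP. The latter also gave a truthful mechanism with ratio essentially $\frac12$ for single-minded users and $\phi\le\frac\pi2$. Without incentives, a PTAS for $\phi\le\frac\pi2$ appears in~\cite{CEK16}. Elbassioni and Nguyen~\cite{EN14} extended it to quadratic constraints of fixed completely positive rank. For one constraint of rank $r$, their scheme enumerates all sets of up to $(r+1)/\epsilon$ items, and \CKP\ is the case $r=2$. Klimm et al.~\cite{KPRS19} obtained constant-factor algorithms and mechanisms for a convex quadratic packing constraint of arbitrary rank. The monograph~\cite{CEK18} surveys the applications to power systems.

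The closest algorithmic work is by Bringmann, Kulik and W\k{e}grzycki~\cite{BKW26}, on the non-strategic knapsack problem with two \emph{linear} constraints. They obtain time $\widetilde O(n^{\lceil 1/(2\epsilon)-1/2\rceil})$ for $n$ items and fixed $\epsilon$, with an extra factor $n$ when $1/\epsilon$ is an odd integer. They also prove an equivalence with $k$-SUM. Section~\ref{sec:ptas} has the same outline as their algorithm: create slack by discarding cheap items, handle the other cheap items by a near-linear dynamic program (a technique going back to~\cite{Chan18}), and meet in the middle on the valuable items. Our setting differs in two ways. The constraint is curved, and the welfare must be maximized exactly over a fixed range, so we cannot trade accuracy in the values for accuracy in a constraint.

The $k$-SUM problem asks whether $k$ out of $n$ given integers, of absolute value $n^{O(1)}$, add up to zero. The $k$-SUM hypothesis~\cite{AL13} says that no algorithm takes time $O(n^{\lceil k/2\rceil-\gamma})$ with $\gamma>0$. It was recently refuted for odd $k$~\cite{AV26,CIMY26}. To our knowledge it remains open for even $k$, which is the only case we invoke.

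\section{Problem Definitions and Notations}\label{sec:model}

\subsection{Complex-demand Knapsack Problem}

We identify complex numbers with vectors in $\RR^2$. We write $\ip xy$ for the inner product and $x\le y$ for the componentwise order. The capacity $C>0$ and the angle $\phi\in[0,\pi]$ are public, and the set of possible demands is
\[
\cD\triangleq\{re^{\bi\theta}:0\le r\le C,\ 0\le\theta\le\phi\}.
\]
Each user $k\in[n]\triangleq\{1,\dots,n\}$ declares a finite set $D_k\subseteq\cD$ with $0\in D_k$, and a valuation $v_k:D_k\to\ZZ_{\ge0}$ with $v_k(0)=0$. An allocation $\bd=(d_1,\dots,d_n)$ is \emph{feasible} if $|\sum_kd_k|\le C$. The problem is
\[
(\MCKP[0,\phi])\qquad \max\Big\{v(\bd)\triangleq\sum_kv_k(d_k)\ :\ \bd\text{ feasible},\ d_k\in D_k\text{ for all }k\Big\}.
\]
Its optimum is denoted by $\OPT$. An \emph{$\alpha$-approximation} is a feasible solution of value at least $\alpha\cdot\OPT$. The single-minded case $|D_k|=2$ is \CKP$[0,\phi]$.

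We put $N\triangleq\sum_k|D_k|$. The capacity and the components of the demands are rational, and $L$ bounds the bit length of their numerators and denominators and of the values. Rational values can be scaled to integers, which affects only $L$.

The condition $|d|\le C$ is also part of the definition of \MCKP\ in~\cite{CEK16}. For $\phi\le\frac\pi2$ it is no restriction, since a larger demand can never be served. For $\phi>\frac\pi2$ it is a real restriction, and a necessary one. The inapproximability result in~\cite[Sec.~4]{CEK16} uses one demand of magnitude $C/\cos\theta>C$, where $\theta>0$ may be arbitrarily small. That result therefore does not apply to $\cD$, but it rules out any constant ratio as soon as the condition is relaxed.

\subsection{Truthful Mechanisms}

User $k$ has a true set $\bar D_k$ and a true valuation $\bar v_k$, and may misreport both. Her utility is her true value for the demand served, minus her payment. A mechanism is \emph{truthful} if reporting $(\bar D_k,\bar v_k)$ always maximizes this utility. It is \emph{individually rational} if the utility of a truthful user is nonnegative.

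Demands are \emph{inelastic}: a user cannot draw a load outside $\bar D_k$, and we set $\bar v_k(d)=-\infty$ for such a load. For $\phi\le\frac\pi2$ our results also hold under \emph{free disposal}, the convention of~\cite{CEK16}. There $\bar v_k(d)$ is the largest value of a demand $f\in\bar D_k$ dominated by $d$, and domination implies $f\le d$. Free disposal does not change $\OPT$ in this case. For $\phi>\frac\pi2$ it would let the seller cancel reactive power with loads that nobody requested, and we do not consider it.

A \emph{range} is a set $\cR\subseteq\cD^n$ of feasible allocations that contains the zero allocation and does not depend on the declarations. It is \emph{down-closed} if replacing any $d_k$ by some $f\in\cD$ with $f\le d_k$ preserves membership. The \emph{candidates} are the elements of $\cR\cap\prod_kD_k$. Let $W$ be the largest value of a candidate, and let $W_k$ be the largest value of a candidate with $d_k=0$. The following is the standard VCG argument~\cite{NR07}.

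\begin{lemma}\label{lem:vcg}
The mechanism that serves a candidate $\bd$ of value $W$ and charges user $k$ the amount $p_k=W_k-\sum_{j\ne k}v_j(d_j)$ is truthful and individually rational. If $\phi\le\frac\pi2$ and $\cR$ is down-closed, then all payments are nonnegative, and the mechanism is also truthful under free disposal.
\end{lemma}

\begin{proof}
The utility of user $k$ is $\bar v_k(d_k)+\sum_{j\ne k}v_j(d_j)-W_k$, and $W_k$ does not depend on her report. A truthful report maximizes this expression over all $\bd\in\cR$ with $d_k\in\bar D_k$ and $d_j\in D_j$ for $j\neq k$, and gives utility $W-W_k\ge0$. A false report yields either one of these allocations or a demand $d_k\notin\bar D_k$, which has value $-\infty$.

Now let $\cR$ be down-closed. Under free disposal, any $d_k$ can be replaced within $\cR$ by some $f\in\bar D_k$ of the same true value, so a false report again gains nothing. Replacing $d_k$ by $0$ shows that $p_k\ge0$.
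\end{proof}

\section{Hardness of Power Allocation}\label{sec:hard}

Both bounds in this section hold for single-minded users and without any requirement of truthfulness. The first adapts the reduction of Kulik and Shachnai~\cite{KS10} (see also~\cite{BKW26}) to the disk. The second is the reduction of~\cite{CEK16}, with its oversized demand cut in two.

\begin{theorem}\label{thm:hard}
\begin{itemize}
\item[(i)] Fix $\phi>0$ and $k\ge2$. One call to an algorithm for \CKP$[0,\phi]$ with ratio greater than $\frac{k-1}k$, on an instance with $n$ users and $L=O(\log n)$, decides $k$-SUM on $n$ integers. The reduction takes near-linear time.
\item[(ii)] Fix $\phi>\frac\pi2$. Unless P$=$NP, no polynomial-time algorithm for \CKP$[0,\phi]$ has ratio greater than $\frac12$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $x_1,\dots,x_n$ be the integers. Since Pythagorean directions are dense, we can fix $u\in\ZZ+\bi\ZZ$ with $|u|\in\ZZ$ and $0<\arg u<\phi$. User $j$ has value $1$ for the demand $d_j=u(B+\bi x_j)$, and $C=kB|u|$. Here the integer $B$ is a large enough constant multiple of $1+\max_j|x_j|$ that all $d_j$ lie in $\cD$. For a set $S$ of users,
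\[
\Big|\sum_{j\in S}d_j\Big|^2=|u|^2\Big(|S|^2B^2+\Big(\sum_{j\in S}x_j\Big)^2\Big).
\]
A set with $|S|\ge k$ is thus feasible exactly when $|S|=k$ and $\sum_{j\in S}x_j=0$. So $\OPT=k$ on yes-instances and $\OPT\le k-1$ otherwise.

(ii) Take a subset sum instance with integers $0<a_1,\dots,a_m\le B$ and target $B$. Fix a positive integer $q$ with $\frac\pi2+\arctan\frac1q\le\phi$, and put $C=2qB$. Create $m$ users with real demands $2a_j$ and value $0$, and two users with demand $-B+\bi qB$ and value $1$. All these demands lie in $\cD$. If the last two users are both served, the imaginary part of the total is $C$, so its real part must vanish. Hence $\OPT=2$ if some subset of the $a_j$ adds up to $B$, and $\OPT=1$ otherwise.
\end{proof}

\section{A Truthful PTAS for \MCKP$[0,\frac\pi2]$}\label{sec:ptas}

\noindent{\bf Overview of Technique.}
The range of~\cite{CEK16} uses a polygon that depends on the guessed large demands, and $\delta$ is needed to limit how this polygon can change. We keep the disk. We add the demands of $2h$ users exactly, and we add all other demands in low-precision floating-point arithmetic, rounding upward. Discarding one cheap group of users shortens the total enough to absorb the rounding error in both coordinates. The floating-point sums take few distinct values, so the running time is dominated by the choice of the $2h$ exact users. For these we meet in the middle, using nearest-neighbor queries.

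\medskip
In this section $\phi=\frac\pi2$, which covers all smaller angles. We add dummy users with $D_k=\{0\}$ so that $n=2^\ell\ge2$. This at most doubles $N$. We assume $n\ge2h$. Otherwise we replace $h$ by $n/2$, and the range below consists of all feasible allocations. Put $\eta\triangleq\frac1{2h+1}$.

\subsection{The Range}

Let $q$ be the least integer with $2^q\ge10(\ell+1)/\eta$. A \emph{float} is $0$ or a number $j2^e$ with $j,e\in\ZZ$ and $2^q\le j<2^{q+1}$. For $x\ge0$ let $\up(x)$ be the least float that is at least $x$. The map $\up$ is monotone and satisfies $x\le\up(x)\le(1+2^{-q})x$. We apply it to vectors componentwise.

View the users as the leaves of a complete binary tree, whose nodes are the dyadic intervals $I\subseteq[n]$. For $S\subseteq[n]$ define
\[
\sigma_{\{k\}}(\bd,S)\triangleq\begin{cases}\up(d_k)&\text{if }k\in S,\\0&\text{otherwise,}\end{cases}
\qquad
\sigma_I(\bd,S)\triangleq\up\big(\sigma_{I'}(\bd,S)+\sigma_{I''}(\bd,S)\big),
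\]
where $I'$ and $I''$ are the halves of $I$. Write $\sigma\triangleq\sigma_{[n]}$. There are $\ell+1$ levels of rounding, and $(1+2^{-q})^{\ell+1}\le e^{\eta/10}\le1+\eta/5$. Hence
\begin{equation}\label{eq:sigma}
\sum_{k\in S}d_k\ \le\ \sigma(\bd,S)\ \le\ \Big(1+\frac\eta5\Big)\sum_{k\in S}d_k .
\end{equation}

For $1\le m<n$, let $I_m^-$ and $I_m^+$ be the lower and upper halves of the unique dyadic interval whose lower half ends at $m$. For a set $H=\{k_1<\dots<k_{2h}\}$ of users, exactly one index $m=m(H)$ satisfies $k_h\in I_m^-$ and $k_{h+1}\in I_m^+$. It corresponds to the lowest common ancestor of $k_h$ and $k_{h+1}$. With this $m$, put
\[
\Sigma(\bd,H)\triangleq\sum_{k\in H}d_k+\sigma\big(\bd,[1,m]\setminus H\big)+\sigma\big(\bd,[m+1,n]\setminus H\big).
\]

\begin{definition}
The range $\cR_h$ consists of all $\bd\in\cD^n$ such that $|\Sigma(\bd,H)|\le C$ for some set $H$ of $2h$ users. We call $H$ a \emph{witness} for $\bd$.
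\end{definition}

The magnitude is monotone on the first quadrant. So all allocations in $\cR_h$ are feasible by~\eqref{eq:sigma}, and $\cR_h$ is down-closed because $\up$ is monotone.

\begin{lemma}\label{lem:ratio}
Some candidate in $\cR_h$ has value at least $(1-\eta)\OPT$.
\end{lemma}

\begin{proof}
Let $\bd$ be optimal, and let $H$ consist of $2h$ users with the largest values $v_k(d_k)$. If $H=[n]$, then $H$ is a witness for $\bd$. Otherwise, every user outside $H$ has value at most $\eta\OPT$. Partition these users into the smallest possible number $g$ of groups, each of total value at most $\eta\OPT$. If $g\ge2$, then any two groups together are worth more than $\eta\OPT$, and averaging over the pairs gives $\OPT>g\eta\OPT/2$. In all cases $g\le2/\eta$.

Let $s=\sum_kd_k$ and $t=\sum_{k\notin H}d_k$. The sums of the groups add up to $t$, so some group has a sum $\gamma$ with
\[
\ip s\gamma\ge\frac\eta2\ip st .
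\]
Obtain $\bd'$ from $\bd$ by giving demand $0$ to the users of this group. Then $v(\bd')\ge(1-\eta)\OPT$, and $\Sigma(\bd',H)\le s-\gamma+\frac\eta5t$ by~\eqref{eq:sigma}. Using $0\le\gamma\le t\le s$, we get
\begin{align*}
|\Sigma(\bd',H)|^2&\le|s-\gamma|^2+\frac{2\eta}5\ip{s-\gamma}t+\frac{\eta^2}{25}|t|^2\\
&\le|s|^2-\ip s\gamma+\Big(\frac{2\eta}5+\frac{\eta^2}{25}\Big)\ip st\ \le\ |s|^2\ \le\ C^2 .
\end{align*}
So $H$ is a witness for $\bd'$.
\end{proof}

\subsection{Optimizing over the Range}

We use one result from computational geometry~\cite{SH75,K83}. A set of $M$ points in the plane can be preprocessed deterministically with $O(M\log M)$ arithmetic operations, so that a point nearest to any query point is found with $O(\log M)$ operations. The operations evaluate polynomials of bounded degree in the coordinates.

\begin{lemma}\label{lem:opt}
A candidate in $\cR_h$ of maximum value can be found in time $N^h(hL\log N)^{O(1)}$.
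\end{lemma}

\begin{proof}
\emph{Tables.} For a dyadic interval $I$, a set $S\subseteq[n]$ and a vector $z$, let $F_{I,S}(z)$ be the maximum of $\sum_{k\in I\cap S}v_k(d_k)$ over all choices $d_k\in D_k$ with $\sigma_I(\bd,S)=z$. We store only the attainable vectors $z$. Their nonzero components are floats in $[2^{-L},2n2^L]$, so a table has at most
\[
\Gamma=O\big(4^q(L+\ell)^2\big)=(hL\log N)^{O(1)}
\]
entries. If $I\cap S=\varnothing$, the only entry is $F_{I,S}(0)=0$. For $k\in S$, the entry $F_{\{k\},S}(z)$ is the largest $v_k(d)$ with $d\in D_k$ and $\up(d)=z$. For an interval $I$ with halves $I',I''$,
\begin{equation}\label{eq:rec}
F_{I,S}(z)=\max\{F_{I',S}(z')+F_{I'',S}(z''):\up(z'+z'')=z\}.
\end{equation}
We first compute all tables $F_{I,[n]}$, in $O(N+n\Gamma^2)$ operations. Note that $F_{I,S}=F_{I,[n]}$ whenever $I\subseteq S$.

\emph{Lists.} A \emph{left choice} for $m$ consists of a set $U\subseteq[1,m]$ of $h$ users with $\max U\in I_m^-$, together with a demand $d_k\in D_k$ for each $k\in U$. Put $S=[1,m]\setminus U$. A dyadic interval that meets both $S$ and its complement contains a user of $U$, or contains both $m$ and $m+1$. There are at most $(h+1)\ell$ such intervals, so~\eqref{eq:rec} yields $F_{[n],S}$ in $O(h\ell\Gamma^2)$ further operations. For each entry $z$ of this table, we append to a list $A_m$ a record with point and weight
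\[
a=\sum_{k\in U}d_k+z,\qquad w(a)=\sum_{k\in U}v_k(d_k)+F_{[n],S}(z).
\]
The list $B_m$ is built in the same way from \emph{right choices}, for which $U\subseteq[m+1,n]$, $\min U\in I_m^+$ and $S=[m+1,n]\setminus U$. The sets $H$ with $m(H)=m$ are exactly the unions of a left set and a right set for $m$. Therefore
\[
W=\max_m\ \max\{w(a)+w(b):a\in A_m,\ b\in B_m,\ |a+b|\le C\}.
\]
A user lies in $I_m^-$ or $I_m^+$ for only $\ell$ values of $m$. Hence there are $O(\ell N^h/h!)$ choices in total, and the lists have total length $O(\Gamma\ell N^h/h!)$. The factor $1/h!$ absorbs the doubling of $N$ caused by the dummy users.

\emph{Meeting in the middle.} For every $a\in A_m$ we compute
\[
\beta(a)\triangleq\max\{w(b):b\in B_m,\ |a+b|\le C\},
\]
where $\max\varnothing=-\infty$. Sort $B_m$ by weight and build a balanced binary tree on the sorted list. At each node, store a nearest-neighbor structure for the points below it. One query with the point $-a$ tells whether a node contains some $b$ with $|a+b|\le C$. If the root does, we descend to a leaf, moving to the heavier child whenever that child contains such a point. This finds $\beta(a)$. For lists of combined length $M$, the cost is $O(M\log^2M)$ operations.

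Finally we maximize $w(a)+\beta(a)$ and trace the allocation back through the tables. All numbers have $O(hL+\log N)$ bits, which gives the stated time.
\end{proof}

\subsection{Computing the Payments}

Solving the problem again for each user would cost an extra factor $n$. We avoid this with a backward pass, as in the inside--outside algorithm~\cite{G99}. For an earlier multi-unit auction that computes VCG payments without re-solving, see~\cite{FAS19}.

\begin{lemma}\label{lem:pay}
All the numbers $W_1,\dots,W_n$ for $\cR_h$ can be computed in total time $N^h(hL\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
The computation of the weights $w(a)$ in Lemma~\ref{lem:opt} is an acyclic circuit of maximum gates and binary sum gates. It has an input $x_{k,d}$, of value $v_k(d)$, for each $k$ and each $d\in D_k$. For every $m$ and every $a\in A_m$ with $\beta(a)$ finite, add a gate $w(a)+\beta(a)$, treating $\beta(a)$ as a constant. Feed all these gates into one maximum gate, which is the output.

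A \emph{derivation} of a gate is a tree obtained by following one incoming wire at each maximum gate and both incoming wires at each sum gate. Its value is the sum of its leaves, and the value of a gate is the largest value of its derivations. For $a\in A_m$, the derivations of $w(a)$ correspond to the assignments of demands to the users $1,\dots,m$ that produce the record $a$. Each of them contains exactly one input $x_{k,d}$ for each $k\le m$. The constant $\beta(a)$ is the value of the best feasible completion by a record of $B_m$. So the best derivation of the output that contains $x_{k,0}$ has value
\[
W_k^-\triangleq\max\{v(\bd):\bd\text{ is a candidate with }d_k=0\text{ and with a witness }H\text{ such that }k\le m(H)\}.
\]

Give length $0$ to each wire that enters a maximum gate. To each wire that enters a sum gate, give as its length the value of the other summand. A derivation containing $x_{k,0}$ consists of a path from $x_{k,0}$ to the output, together with derivations of the other summands along this path. These can be optimized independently, and $v_k(0)=0$. Hence $W_k^-$ is the length of a longest path from $x_{k,0}$ to the output. One pass in reverse topological order finds these lengths for all $k$, in a number of operations linear in the size of the circuit.

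Exchanging the roles of $A_m$ and $B_m$ gives the corresponding maximum $W_k^+$ for witnesses with $k>m(H)$. Then $W_k=\max\{W_k^-,W_k^+\}$.
\end{proof}

\begin{algorithm}[h]
\caption{\textsc{MultiCKP-MIR}$(\{v_k,D_k\}_{k\in[n]},C,h)$}\label{alg}
\begin{algorithmic}[1]
\State Compute $F_{I,[n]}$ for all dyadic intervals $I$
\For{$m=1,\dots,n-1$}
\State Build the lists $A_m$ and $B_m$
\State For each record in either list, find a heaviest feasible partner in the other list
\EndFor
\State Trace back an allocation $\bd$ from a heaviest feasible pair
\State Compute $W_1,\dots,W_n$ by the two backward passes of Lemma~\ref{lem:pay}
\State \Return $\bd$ and the payments $p_k=W_k-\sum_{j\ne k}v_j(d_j)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ptas}
For every integer $h\ge1$, Algorithm~\ref{alg} is a deterministic, truthful and individually rational mechanism for \MCKP$[0,\frac\pi2]$ with nonnegative payments. It returns a $\frac{2h}{2h+1}$-approximation in time $N^h(hL\log N)^{O(1)}$. In particular, for every $\epsilon\in(0,1)$ there is a truthful $(1-\epsilon)$-approximation with running time
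\[
N^{\lceil\frac1{2\epsilon}-\frac12\rceil}\Big(\frac{L\log N}\epsilon\Big)^{O(1)} .
\]
\end{theorem}

\begin{proof}
The range $\cR_h$ depends only on $n$, $C$ and $h$, and it is down-closed. Apply Lemmas~\ref{lem:vcg}, \ref{lem:ratio}, \ref{lem:opt} and~\ref{lem:pay}. For the last claim, $h=\lceil\frac1{2\epsilon}-\frac12\rceil$ satisfies $2h+1\ge1/\epsilon$.
\end{proof}

Assume the $k$-SUM hypothesis for even $k$, and let $h=\lceil\frac1{2\epsilon}-\frac12\rceil\ge2$. If $1/\epsilon>2h$, then Theorem~\ref{thm:hard}(i) with $k=2h$ shows that the exponent $h$ cannot be lowered. Otherwise, taking $k=2h-2$ shows that it cannot be lowered below $h-1$.

\medskip
\noindent{\bf Remark.} The dimension was used only in the bound on $\Gamma$ and in the nearest-neighbor structure. For demands in $\RR_{\ge0}^r$ with the Euclidean norm, we can instead test all pairs in $A_m\times B_m$. This gives a truthful $\frac{2h}{2h+1}$-approximation in time $N^{2h}(hL\log N)^{O(r)}$. The exponent of $N$ is then less than $\frac1\epsilon+1$ for every $r$, compared with $\frac{r+1}\epsilon$ in~\cite{EN14}.

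\section{A Truthful $\frac12$-Approximation for \MCKP$[0,\pi]$}\label{sec:half}

\noindent{\bf Overview of Technique.}
When demands can cancel, discarding a user may increase the total, so the argument of Lemma~\ref{lem:ratio} fails. We show instead that a feasible allocation can be split into two parts, each of which is a single demand or lies strictly inside the disk. The margin may be exponentially small. However, it is proportional to the distance of all but two demands from the set $\{0,C,-C\}$, and this suffices for dynamic programming. The split is found by repeatedly merging pairs with a short sum, a familiar device in vector balancing.

\medskip
In this section $\phi=\pi$, and we divide all demands by $C$. Thus $C=1$ and $\cD$ is the closed upper half of the unit disk. For $d\in\cD$ put
\[
\rho(d)\triangleq\min\{|d|,\ |d-1|,\ |d+1|\}.
\]

\subsection{Splitting a Feasible Allocation}

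We first describe the configurations in which no merge is possible.

\begin{lemma}\label{lem:stuck}
Let $0<\lambda\le\frac1{5000}$ and $m\ge3$. Suppose that $u_1,\dots,u_m\in\cD$ satisfy $|\sum_iu_i|\le1$ and $|u_i+u_j|>1-\lambda$ for all $i\ne j$. Then $m=3$. Moreover, if $z$ is a shortest of the three vectors, then some two of them have a sum of magnitude at most $1-|z|/3$.
\end{lemma}

\begin{proof}
Call $u_i$ \emph{long} if $|u_i|^2\ge2\lambda$. Consider a subfamily of at least two long vectors. Let $x$ and $y$ be two members with the smallest and the largest argument, and let $w$ be the sum of the other members. We have
\[
2\ip{x+y}y=|x+y|^2-|x|^2+|y|^2>(1-\lambda)^2-1+2\lambda>0,
\]
and likewise $\ip{x+y}x>0$. So $x$ and $y$ do not point in opposite directions. As all vectors lie in the upper half-plane, $w$ is a nonnegative combination of $x$ and $y$. Hence $\ip{x+y}w\ge0$, and
\begin{equation}\label{eq:long}
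|x+y+w|^2>(1-\lambda)^2+|w|^2 .
\end{equation}
In particular, any sum of two or more long vectors has magnitude greater than $1-\lambda$. Now suppose that the subfamily has at least three members, all of magnitude at least $\tau$, where $\tau\le1-\lambda$. Then $w$ is a single member or a sum of at least two long vectors, so $|w|\ge\tau$. By~\eqref{eq:long}, the sum of the subfamily has squared magnitude greater than $(1-\lambda)^2+\tau^2$.

If all the $u_i$ were long, then $\tau=\sqrt{2\lambda}$ would give $|\sum_iu_i|>1$. So a shortest vector $z$ has $|z|<\sqrt{2\lambda}\le0.02$. Every other vector then has magnitude greater than $1-\lambda-|z|>0.97$. If $m\ge4$, then $\tau=0.97$ shows that these other vectors have a sum of magnitude greater than $1.3$. This contradicts $|\sum_iu_i|\le1$, so $m=3$.

Call the three vectors $a,b,z$. The last claim is clear if $z=0$, so let $z\ne0$ and put $c=-(a+b)$. From $|a|,|b|,|z-c|\le1$ we get
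\begin{equation}\label{eq:three}
|a+z|^2\le1+2\ip az+|z|^2,\qquad |b+z|^2\le1+2\ip bz+|z|^2,\qquad |a+b|^2\le1+2\ip cz .
\end{equation}
The vectors $a,b,c$ add up to zero and have magnitudes in $[0.97,1.02]$. The cosine of the angle between any two of them is therefore at least
\[
\frac{0.97^2-2\cdot1.02^2}{2\cdot0.97^2}>\cos128^\circ .
\]
Their directions thus cut the circle into three arcs, each shorter than $128^\circ$. One of the three vectors is within $64^\circ$ of $-z$, and its inner product with $z$ is at most $-0.42|z|$. The corresponding bound in~\eqref{eq:three} is at most $1-0.82|z|\le(1-|z|/3)^2$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\bd\in\cD^n$ be feasible, with $n\ge3$, and suppose that the third largest of the numbers $\rho(d_k)$ is $\mu>0$. Then $[n]$ can be partitioned into two sets, each of which has at most one element or has a sum of demands of magnitude at most $1-\mu/30000$.
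\end{lemma}

\begin{proof}
Put $\lambda=\mu/5000$ and note that $\mu\le1$. Start with the partition of $[n]$ into singletons. As long as some two blocks together have a sum of magnitude at most $1-\lambda$, merge them. At the end, every block is a singleton or has a sum of magnitude at most $1-\lambda$. In either case its sum lies in $\cD$.

If at most two blocks remain, we are done. Otherwise Lemma~\ref{lem:stuck} applies to the sums of the blocks. So there are exactly three blocks $A,B,Z$, with sums $a,b,z$, where $z$ is a shortest of the three.

\emph{Case 1: $|z|\ge\lambda/2$.} By Lemma~\ref{lem:stuck}, some two blocks together have a sum of magnitude at most $1-\lambda/6=1-\mu/30000$. Merge them.

\emph{Case 2: $|z|<\lambda/2$, and one of $A,B$ is not a singleton.} Merge that block with $Z$. The resulting sum has magnitude at most $1-\lambda/2$.

\emph{Case 3: $|z|<\lambda/2$, and both $A$ and $B$ are singletons.} At least three users have $\rho(d_k)\ge\mu$, so some such user $k$ lies in $Z$. Write $d_k=x+\bi y$. By reflecting in the imaginary axis we may assume $x\ge0$, and by renaming we may assume $\arg a\le\arg b$. We show that $B\cup\{k\}$ and $A\cup(Z\setminus\{k\})$ are as required.

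All imaginary parts are nonnegative, so $0\le y\le\im z$. Thus both $y$ and $|z-\bi y|$ are less than $\lambda/2$. It follows that $\mu\le\rho(d_k)\le\min\{x,1-x\}+\lambda/2$, and hence
\begin{equation}\label{eq:x}
x(1-x)\ge\tfrac12\min\{x,1-x\}\ge\frac\mu2-\frac\lambda4 .
\end{equation}
No merge is possible, so $|a|,|b|>1-\frac32\lambda$. Feasibility gives $|a+b|<1+\frac12\lambda$. Therefore
\[
\ip ab=\tfrac12\big(|a+b|^2-|a|^2-|b|^2\big)\le-\tfrac12+4\lambda<0 .
\]
Let $\theta=\arg b-\arg a$. Then $\cos\theta<0$, $\arg b\ge\theta$ and $\arg a\le\pi-\theta$. Since $|a|,|b|\le1$,
\[
\re b\le|b|\cos\theta\le\ip ab\le-\tfrac12+4\lambda,\qquad
\re a\ge-|a|\cos\theta\ge-\ip ab\ge\tfrac12-4\lambda .
\]
Together with~\eqref{eq:x}, this bounds both $|b+x|^2$ and $|a-x|^2$ by
\[
1-x+x^2+8\lambda\le1-\frac\mu2+9\lambda .
\]
So $|b+x|$ and $|a-x|$ are at most $1-\mu/4+5\lambda$. The sums of the two sets are $(b+x)+\bi y$ and $(a-x)+(z-\bi y)$. Both have magnitude at most $1-\mu/4+6\lambda\le1-\lambda$.
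\end{proof}

\subsection{The Mechanism}

A \emph{width} is a number $\Delta\in\{0\}\cup\{2^{-j}:j\in\ZZ_{\ge0}\}$. For $\Delta>0$, let $r_\Delta$ round both components to the nearest multiple of $\Delta$, with ties rounded upward. Let $r_0$ be the identity. Then $|r_\Delta(d)-d|\le\Delta$, and $r_\Delta$ fixes $0$, $1$ and $-1$. Put $K\triangleq120000$.

\begin{definition}
The range $\cR'$ consists of all $\bd\in\cD^n$ for which there are a width $\Delta$ and a set $H$ of at most two users such that
\begin{equation}\label{eq:range}
\rho(d_k)\le Kn\Delta\ \text{ for all }k\notin H,\qquad\text{and}\qquad
\Big|\sum_{k\in H}d_k+\sum_{k\notin H}r_\Delta(d_k)\Big|\le1-n\Delta .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:half}
There is a deterministic, truthful and individually rational mechanism for \MCKP$[0,\pi]$ with inelastic demands that returns a $\frac12$-approximation in time polynomial in $N$ and $L$.
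\end{theorem}

\begin{proof}
The rounding errors add up to at most $n\Delta$, so every allocation in $\cR'$ is feasible. The set $\cR'$ contains the zero allocation and does not depend on the declarations. We apply Lemma~\ref{lem:vcg} to it, and it remains to check the ratio and the running time.

\emph{Approximation ratio.} Let $\bd$ be optimal. If at most two users have $\rho(d_k)>0$, then $\bd\in\cR'$ with $\Delta=0$. Otherwise apply Lemma~\ref{lem:split}, and let $S$ be the more valuable of the two sets. Obtain $\bd'$ by giving demand $0$ to the users outside $S$. Then $v(\bd')\ge\OPT/2$.

If $|S|\le1$, then $\bd'\in\cR'$ with $\Delta=0$ and $H=S$. If not, choose the width $\Delta$ with
\[
2n\Delta\le\frac\mu{30000}<4n\Delta,
\]
and let $H$ consist of two users with the largest $\rho(d_k)$. For $k\notin H$ we have $\rho(d'_k)\le\mu<Kn\Delta$. The exact total of $\bd'$ has magnitude at most $1-2n\Delta$, so the rounded total has magnitude at most $1-n\Delta$. Hence $\bd'\in\cR'$.

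\emph{Running time.} Every declared demand $d$ has $\rho(d)=0$ or $\rho(d)\ge\rho_0$, for some $\rho_0=2^{-O(L)}$. Suppose a candidate satisfies~\eqref{eq:range} with $Kn\Delta<\rho_0$. Then all its demands outside $H$ lie in $\{0,1,-1\}$, so it also satisfies~\eqref{eq:range} with $\Delta=0$. Thus only $O(L+\log n)$ widths have to be examined.

For each of these widths, enumerate the $O(N^2)$ choices of $H$ and of the demands of its users. A demand $d$ that is allowed for a user outside $H$ rounds to $e+\Delta(x+\bi y)$, where $e\in\{0,1,-1\}$ and $x,y$ are integers of absolute value at most $Kn+1$. Partial sums of rounded demands therefore take $O(n^5)$ values. Process the users outside $H$ one at a time, keeping the largest value attainable for each partial sum. At the end, test the second condition in~\eqref{eq:range}. This finds a candidate of value $W$ in polynomial time. The same computation with $D_k$ replaced by $\{0\}$ gives $W_k$.
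\end{proof}

\noindent{\bf Remark.} The range $\cR'$ is not down-closed. A user whose load compensates the reactive power of others may be paid for doing so, that is, $p_k$ may be negative. If the sets $D_k$ are public, this can be avoided by replacing $W_k$ with the maximum of $\sum_{j\ne k}v_j(d_j)$ over all candidates. This number does not depend on $v_k$, and it lies between $\sum_{j\ne k}v_j(d_j)$ for the served allocation and $W$. The mechanism thus stays truthful and individually rational, and all payments are nonnegative. The same rule works for single-minded users with private demands, since a false demand then gives utility at most $0$.

\section{Conclusion}

We determined how well the complex-demand knapsack problem can be approximated by a truthful mechanism that respects the capacity. There is a PTAS for all $\phi\le\frac\pi2$. For inelastic demands and every $\phi\in(\frac\pi2,\pi]$, the best ratio is $\frac12$ unless P$=$NP. In both cases, giving up truthfulness would not improve the ratio.

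The optimality of the running time in Theorem~\ref{thm:ptas} is conditional on the $k$-SUM hypothesis for even $k$. For $2h-1<\frac1\epsilon\le2h$ with $h\ge2$, we only place the exponent between $h-1$ and $h$. We also do not have a reduction from \CKP\ back to $k$-SUM, like the one given in~\cite{BKW26} for two linear constraints. Such a reduction would have to decide whether some sum of $k$ out of $n$ plane vectors lies in a given disk, and we leave this open.

\begin{thebibliography}{99}\small

\bibitem{AL13} A.~Abboud and K.~Lewi. Exact weight subgraphs and the $k$-sum conjecture. In \emph{Proc.\ ICALP}, 2013.

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{BKW26} K.~Bringmann, A.~Kulik, and K.~W\k{e}grzycki. Fine-grained complexity of approximating vector knapsack: A faster algorithm and equivalence with $k$-SUM in 2D. arXiv:2608.27600, 2026.

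\bibitem{Chan18} T.~M. Chan. Approximation schemes for 0-1 knapsack. In \emph{Proc.\ SOSA}, 2018.

\bibitem{CIMY26} T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.

\bibitem{CEK16} C.-K. Chau, K.~Elbassioni, and M.~Khonji. Truthful mechanisms for combinatorial allocation of electric power in alternating current electric systems for smart grid. \emph{ACM Transactions on Economics and Computation}, 5(1), Article 7, 2016. arXiv:1507.01762.

\bibitem{CEK18} S.~C.-K. Chau, K.~Elbassioni, and M.~Khonji. Combinatorial optimization of alternating current electric power systems. \emph{Foundations and Trends in Electric Energy Systems}, 3(1--2):1--139, 2018.

\bibitem{DN10} S.~Dobzinski and N.~Nisan. Mechanisms for multi-unit auctions. \emph{Journal of Artificial Intelligence Research}, 37:85--98, 2010.

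\bibitem{EN14} K.~Elbassioni and T.~T. Nguyen. Approximation schemes for binary quadratic programming problems with low cp-rank decompositions. arXiv:1411.5050, 2014.

\bibitem{FAS19} L.~Funaro, O.~Agmon Ben-Yehuda, and A.~Schuster. Efficient multi-resource, multi-unit VCG auction. arXiv:1905.09014, 2019.

\bibitem{G99} J.~Goodman. Semiring parsing. \emph{Computational Linguistics}, 25(4), 1999.

\bibitem{K83} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM Journal on Computing}, 12(1):28--35, 1983.

\bibitem{KPRS19} M.~Klimm, M.~E. Pfetsch, R.~Raber, and M.~Skutella. Packing under convex quadratic constraints. arXiv:1912.00468, 2019.

\bibitem{KTV13} P.~Krysta, O.~Telelis, and C.~Ventre. Mechanisms for multi-unit combinatorial auctions with a few distinct goods. In \emph{Proc.\ AAMAS}, 2013.

\bibitem{KS10} A.~Kulik and H.~Shachnai. There is no EPTAS for two-dimensional knapsack. \emph{Information Processing Letters}, 110(16):707--710, 2010.

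\bibitem{NR07} N.~Nisan and A.~Ronen. Computationally feasible VCG mechanisms. \emph{Journal of Artificial Intelligence Research}, 29:19--47, 2007.

\bibitem{SH75} M.~I. Shamos and D.~Hoey. Closest-point problems. In \emph{Proc.\ FOCS}, 1975.

\bibitem{W00} G.~J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS Journal on Computing}, 12(1):57--74, 2000.

\bibitem{YC13} L.~Yu and C.-K. Chau. Complex-demand knapsack problems and incentives in AC power systems. In \emph{Proc.\ AAMAS}, 2013. arXiv:1205.2285.

\end{thebibliography}

\end{document}
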